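\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\PBMO}{\mathrm{PBMO}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
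\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Carleson measures and duality for parabolic BMO with time lag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B35, 42B25, 42B30}

\keywords{Parabolic BMO, parabolic John--Nirenberg space, Carleson measure, square function, Hardy space, time lag}

\begin{abstract}
We characterize parabolic BMO with time lag by a Carleson measure condition. The measure is that of the Fefferman--Stein theorem, except that the time derivative keeps its sign and only a positive part is retained. The associated square function also characterizes the parabolic John--Nirenberg spaces, and it leads to a Hardy cone that is in duality with parabolic BMO. One half of the proof rests on a John--Nirenberg inequality without time lag, in which subsolutions of a Hamilton--Jacobi equation take the place of constants. The other half is based on a transport argument.
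\end{abstract}

\maketitle

\section{Introduction}

The theory of $\BMO$ rests on two theorems. John and Nirenberg~\cite{JN} proved that bounded mean oscillation improves to exponential integrability. Fefferman and Stein~\cite{FS} proved that it is equivalent to a Carleson measure condition for the derivatives of an extension to the upper half-space. The second theorem connects $\BMO$ with Littlewood--Paley theory and is the key to its duality with the Hardy space $H^1$.

Parabolic equations lead to a different condition. If $u$ is a positive supersolution of
\[
\partial_t(u^{p-1})=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty,
\]
then $f=-\log u$ may decrease in time arbitrarily fast. The quantity that stays bounded, away from the boundary, is
\[
\osc(f;R)=\inf_{c\in\R}\biggl(\dashint_{R^+}(f-c)_++\dashint_{R^-}(f-c)_-\biggr).
\]
Here $R$ is a space-time rectangle of size $L$ in space and $L^p$ in time, and $R^-$ and $R^+$ are its lower and upper parts, which are separated by a time lag. The supremum over $R$ defines parabolic $\BMO$, denoted by $\PBMO^+$. A weighted $\ell^q$ sum over disjoint rectangles defines the parabolic John--Nirenberg space $PJN_q^+$ of Myyryl\"ainen and Yang~\cite{MY}.

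The first of the two theorems has a long history in this setting. Parabolic John--Nirenberg inequalities go back to Moser~\cite{Moser64,Moser67} and Trudinger~\cite{Trudinger}. They were developed in~\cite{FG,Aimar,Saari,KMY,KYY}, and for John--Nirenberg spaces in~\cite{Berkovits,MY}. The one-dimensional theory is due to Mart\'{\i}n-Reyes and de la Torre~\cite{MT}. For the connection with weights and maximal functions, see~\cite{KS,KMYZ,KYYBLO}. As far as we know, the second theorem has had no counterpart, even for functions of $t$ alone. The one-sided Littlewood--Paley theory of~\cite{RS} concerns kernels with one-sided support and weighted norms, which is a different matter. The classical proof is not available, since $\PBMO^+$ is a cone and not a vector space, and its norm controls no two-sided oscillation. Nor is a function in $\PBMO^+$ always the sum of a $\BMO$ function and a monotone function, see Remark~\ref{rem:global}.

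This paper supplies the missing theorem. Let $F(x,t,y)$ be the mollification of $f$ at scale $y$ in space and $y^p$ in time. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\norm{f}_{\PBMO^+}^2\approx\sup_R\frac1{|R|}\int_R\int_0^L\bigl(y^p\partial_tF+y|\nabla F|\bigr)_+^2\,\frac{dy}{y}\,dx\,dt
\end{equation}
for every locally integrable $f$. With $|\partial_tF|$ in place of $\partial_tF$, the right-hand side describes the usual $\BMO$ of the parabolic metric, see~\cite{FS,CT}. Thus the direction of time and the time lag are both encoded by removing one absolute value. The square function in~\eqref{eq:intro} is also equivalent to the parabolic sharp maximal function in $L^s$ and in weak $L^s$, $1<s<\infty$. Theorem~\ref{thm:domain} uses it to characterize $\PBMO^+$ and $PJN_q^+$ in every open set. Theorem~\ref{thm:dual} gives the duality with a Hardy cone, together with an atomic description of that cone.

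The proof needs a new form of the parabolic John--Nirenberg inequality. The inequalities cited above compare $f$ with a constant, from below on $R^-$ and from above on $R^+$. Theorem~\ref{thm:exp} shows that on each rectangle $R$ there is a function $g$ with
\[
|\{z\in R:|f(z)-g(z)|>\lambda\}|\le Ce^{-\lambda/C}|R|
\qquad\text{and}\qquad
\partial_tg+\tfrac1C|\nabla g|^p\le0,
\]
provided that $\norm{f}_{\PBMO^+}\le1$. This estimate is two-sided, it holds on the whole rectangle, and it characterizes $\PBMO^+$. For $p=2$ the condition on $g$ is a differential Harnack inequality for $e^{-g}$ of the type found by Li and Yau~\cite{LY}. Theorem~\ref{thm:pointwise} is a pointwise version that covers $PJN_q^+$, and Corollary~\ref{cor:weights} is a version for parabolic Muckenhoupt weights.

The harder half of~\eqref{eq:intro} is to control $f$ by a quantity that vanishes wherever $F$ decreases fast enough. The idea is that the decrease telescopes along a vertical column, and so is bounded by the decrease at any coarser scale. It can therefore hide oscillation only on a small part of the column (Lemma~\ref{lem:twosided}). The decrease at the top scale is unrestricted, and it is absorbed by a stopping time argument (Lemma~\ref{lem:ascent}).

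Several auxiliary ideas come from elsewhere. Lemma~\ref{lem:sparse} is a form of the sparse domination principle of~\cite{Lerner,LLO}. The pointwise inequality is modelled on that of Haj\l asz~\cite{Hajlasz}, and $g$ is given by the Hopf--Lax formula. Double averages were used by Moser~\cite{Moser64}, chains of rectangles appear in~\cite{Saari,KMY,MY}, and the local reproducing formula is of the kind used by Rychkov~\cite{Rychkov}.

\section{Definitions and auxiliary results}

Points of $\R^{n+1}$ are written as $z=(x,t)$ and $z'=(x',t')$. The gradient $\nabla$ is taken in $x$, and $f_A=\dashint_Af$ is the mean value over $A$. We fix $1<p<\infty$ and a time lag $0<\gamma<1$. The letter $X$ stands for $L^s$ or $L^{s,\infty}$ with $1<s<\infty$. Constants $C$, and those implicit in $\approx$, may depend on $n$, $p$, $\gamma$, the kernel $\phi$ below and the parameters fixed in the statement at hand. Unless a domain is specified, $f$ is real-valued and locally integrable on $\R^{n+1}$.

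The parabolic rectangle $R=R(z,L)$ with center $z$ and edge $L$ is the open ball of radius $L$ in the metric
\[
d(z,z')=\max\{|x-x'|_\infty,|t-t'|^{1/p}\}.
\]
We write $\kappa R=R(z,\kappa L)$ and $R^\pm=\{z'\in R:\pm(t'-t)>\gamma L^p\}$.

\begin{definition}
Let $\Omega\subset\R^{n+1}$ be open, $f\in L^1_{\mathrm{loc}}(\Omega)$ and $1<q<\infty$. We set
\[
\norm{f}_{\PBMO^+(\Omega)}=\sup_{R\subset\Omega}\osc(f;R),\qquad
\norm{f}_{PJN_q^+(\Omega)}^q=\sup\sum_i|R_i^+|\osc(f;R_i)^q,
\]
where the second supremum runs over families of disjoint rectangles in $\Omega$. The sharp maximal function is $M^\sharp_\Omega f(z)=\sup_{z\in R\subset\Omega}\osc(f;R)$ in $\Omega$, and zero elsewhere. We omit $\Omega$ when it is the whole space.
\end{definition}

Other positive time lags, and other exponents in the mean values, give the same spaces~\cite{KMY,MY}. The Vitali covering theorem shows that
\begin{equation}\label{eq:vitali}
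\norm{M^\sharp_\Omega f}_{L^{q,\infty}}\le C\norm{f}_{PJN_q^+(\Omega)}.
\end{equation}

For a function $\psi$ on $\R^{n+1}$, let $\psi_y(x,t)=y^{-n-p}\psi(x/y,t/y^p)$. Fix any nonnegative $\phi\in C_c^\infty(R(0,1))$ that is even in $x$ and in $t$, with $\int\phi=1$ and $\phi(0)>0$.

\begin{definition}
For $y>0$, let $F(z,y)=(f*\phi_y)(z)$ and
\[
E=\bigl(y^p\partial_tF+y|\nabla F|\bigr)_+,\qquad D=y^p|\partial_tF|+y|\nabla F|.
\]
The one-sided square function is
\[
\cS_Lf(z)=\biggl(\int_0^LE(z,y)^2\,\frac{dy}y\biggr)^{1/2},\qquad \cS f=\cS_\infty f.
\]
\end{definition}

Considering the two signs of $\partial_tF$ separately, we find that
\begin{equation}\label{eq:dissipation}
y^p\partial_tF\le\tfrac32E-\tfrac12D.
\end{equation}
Replacing $f$ by $-f(x,-t)$ only reflects $\osc$ and $E$ in time. We call this time reversal.

We use the following grid. Let $\tau_k=2^{-\lfloor kp\rfloor}$ for $k\in\mathbb Z$, so that $2^{-kp}\le\tau_k<2\cdot2^{-kp}$ and $\tau_{k+1}\le\tau_k/2$. A \emph{box} of generation $k$ is a product $S=Q\times I$ of a dyadic cube of side $2^{-k}$ and a dyadic interval of length $\tau_k$. Two boxes are nested or disjoint. The children of $S$ are the boxes of generation $k+1$ in $S$. We write $z_S$ for the center of $S$ and $\kappa S=R(z_S,\kappa2^{-k})$. For any product $B=Q\times I$, let $B[j]=B+(0,j|I|)$.

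Let $M$ be the Hardy--Littlewood maximal operator over rectangles, and let $M_rv=(M|v|^r)^{1/r}$. We use the weak type $(1,1)$ estimate for $M$ and its boundedness on $L^s(\ell^r)$, $1<r,s<\infty$. We also use the classical Littlewood--Paley inequality in the following form. If $\Psi\in C_c^\infty(\R^{n+1};\R^{n+1})$, $\int\Psi=0$ and $\kappa\ge1$, then the operator
\begin{equation}\label{eq:LP}
\mathfrak g_\Psi v(z)=\biggl(\sum_{k\in\mathbb Z}\sup\bigl\{|v*\Psi_y(w)|^2:d(w,z)\le\kappa2^{-k},\ \kappa^{-1}\le2^ky\le\kappa\bigr\}\biggr)^{1/2}
\end{equation}
is of weak type $(1,1)$ and bounded on $L^s$, $1<s<\infty$. It is bounded on $L^2$ by Plancherel's theorem and the Sobolev inequality in $(w,y)$, and it is a vector-valued Calder\'on--Zygmund operator. See~\cite{GLY} for the vector-valued theory in spaces of homogeneous type.

For bounded sets of positive measure, let
\[
\omega(B)=\dashint_B|f-f_B|,\qquad O(A,A')=\dashint_A\dashint_{A'}(f(z')-f(z))_+\,dz'\,dz.
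\]

\begin{lemma}\label{lem:chain}
\textup{(i)} We have $f_{A'}-f_A\le\dashint_{A'}(f-f_A)_+\le O(A,A')$ and
\[
f_{A'}-f_A+\tfrac12\omega(B)\le2O(A,B)+O(B,A').
\]

\textup{(ii)} Let $0<\beta<1$ and let $R$ be a rectangle with edge $L$. Assume that $A,A'\subset R$ have measure at least $\beta|R|$, and that $t'-t\ge\beta L^p$ for $z\in A$ and $z'\in A'$. Then there is a rectangle $R'$, centered in the convex hull of $A\cup A'$ and with edge between $L/C_\beta$ and $\beta L$, such that $O(A,A')\le C_\beta\osc(f;R')$. In particular,
\[
O(A,A')\le C_\beta\dashint_{2R}M^\sharp_{2R}f.
\]
\end{lemma}

\begin{proof}
The first claim in (i) is Jensen's inequality. The second follows from the first and
\[
\tfrac12\omega(B)\le\dashint_B|f-f_A|=2\dashint_B(f-f_A)_++f_A-f_B.
\]

For (ii), cover $A$ and $A'$ by boundedly many rectangles $R(z,\varepsilon L)$ and $R(z',\varepsilon L)$ with $z\in A$ and $z'\in A'$, where $\varepsilon$ is chosen below. It suffices to estimate $O$ for one such pair. Divide the segment from $z$ to $z'$ into $N$ equal parts by points $w_0,\dots,w_N$. Let $R_i$ have center $(w_{i-1}+w_i)/2$ and edge $\ell$, where $(1+\gamma)\ell^p=(t'-t)/N$. Then $\ell$ is comparable to $N^{-1/p}L$, and the spatial steps are at most $2L/N$. Since $p>1$, we can fix $N$, depending only on $p$ and $\beta$, so that $2L/N\le\ell\le\beta L$. For small $\varepsilon$ we then have $R(w_{i-1},\varepsilon L)\subset R_i^-$ and $R(w_i,\varepsilon L)\subset R_i^+$. The quantity $O$ satisfies the triangle inequality, and $O(R_i^-,R_i^+)\le\osc(f;R_i)$. Hence $O(R(z,\varepsilon L),R(z',\varepsilon L))\le C_\beta\max_i\osc(f;R_i)$.
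\end{proof}

\section{Stopping time arguments}

In this section $U$ is a union of boxes of one generation $k_0$, the family $\cG(U)$ consists of the boxes in $U$ of generation at least $k_0$, and $H\colon U\to[0,\infty]$ is measurable. We say that a function $T\ge0$ on $U$ is \emph{controlled by $H$} if $\norm{T}_{X(U)}\le C\norm{H}_{X(U)}$ for every $X$, and
\[
|\{T>\lambda\}|\le2e^{-\lambda/(CK)}|U|\quad\text{for all }\lambda>0,\text{ whenever }H\le K.
\]

\begin{lemma}\label{lem:sparse}
Let $a(S,S')\ge0$ be defined for $S'\subset S$ in $\cG(U)$. Assume that $a(S,S)=0$, that $a(S,S'')\le a(S,S')+a(S',S'')$, and that $a(S,S')\le\inf_SH$ if $S'$ is a child of $S$. Let $T_S(z)=\sup_{z\in S'\subset S}a(S,S')$, and assume that
\begin{equation}\label{eq:goodlambda}
|\{z\in S:T_S(z)>C_1\lambda,\ H(z)\le\lambda\}|\le\tfrac14|S|
\end{equation}
for all $S\in\cG(U)$ and $\lambda>0$. Then the function $T$ that equals $T_S$ on each box $S$ of generation $k_0$ is controlled by $H$.
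\end{lemma}

\begin{proof}
Fix $S$ and let $\lambda=4H_S$, which we may assume to be finite. If $\lambda=0$, then $T_S=0$. Otherwise, select the maximal boxes $S_i\subset S$ with $a(S,S_i)>C_1\lambda$ or $\inf_{S_i}H>\lambda$. By~\eqref{eq:goodlambda} and Chebyshev's inequality they cover at most half of $S$. The parent of $S_i$ satisfies neither condition, so that $a(S,S_i)\le(C_1+1)\lambda$. Thus
\[
T_S\le4(C_1+1)H_S+\sum_iT_{S_i}\chi_{S_i}\quad\text{on }S.
\]
Iteration gives a family $\mathcal Q$ with $T\le C\sum_{S\in\mathcal Q}H_S\chi_S$. Its members $S$ contain pairwise disjoint subsets of measure at least $|S|/2$. Hence $\sum_{\mathcal Q}|S|H_Sv_S\le C\int MH\,Mv$ for $v\ge0$. The linear operator $H\mapsto\sum_{\mathcal Q}H_S\chi_S$ is therefore bounded on $L^s$ by duality, and on $L^{s,\infty}$ by interpolation. The exponential estimate holds because the points in more than $j$ members of $\mathcal Q$ form a set of measure at most $2^{-j}|U|$.
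\end{proof}

The next lemma is used in both halves of the proof of~\eqref{eq:intro}. It bounds $f$ from above by its averages in the past, provided that oscillation forces these averages to decrease.

\begin{lemma}\label{lem:ascent}
Let $0\le m_0\le m$ be integers and $\delta>0$. For $S\in\cG(U)$, let $P(S)=\int f\eta_S$, where $\eta_S$ is a probability density that vanishes outside $S[-m]$ and is bounded by $1/(\delta|S|)$. Assume that
\begin{equation}\label{eq:hyp}
P(S')-P(S)\le\inf_SH-\delta\,\omega(S[-m_0])
\end{equation}
whenever $S'$ is a child of $S\in\cG(U)$. Then $u(z)=\sup_{z\in S\in\cG(U)}(f(z)-P(S))_+$ is controlled by $H$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sparse} to
\[
a(S,S')=\max\{P(S_2)-P(S_1):S'\subset S_2\subset S_1\subset S\}.
\]
At a Lebesgue point $z$, we have $P(S)\to f(z)$ as $S$ shrinks to $z$. Thus $u\le T$ almost everywhere, and it remains to prove~\eqref{eq:goodlambda} for a box $S_0\in\cG(U)$.

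Call a box $W$ flat if it is contained in one of $S_0,S_0[-1],\dots,S_0[-m]$ and $\omega(W)\le\lambda/\delta$. The maximal flat boxes form a disjoint family $\cW$ of total measure at most $(m+1)|S_0|$. For $S\subset S_0$, consider the stack $S,S[-1],\dots,S[-m]$. There are three possibilities.
\begin{enumerate}
\item[(a)] No box of the stack is contained in a member of $\cW$.
\item[(b)] Some $W\in\cW$ contains a box of the stack, but not all of them.
\item[(c)] Some $W\in\cW$ contains the whole stack.
\end{enumerate}
In case (b), the box $S$ is one of the first $m$ boxes of its column above the bottom or above the top of $W$. If $W$ has generation $k$, such boxes of generation $k+j$ have total measure at most $2m2^{-j}|W|$. Therefore the number $\nu(z)$ of boxes of type (b) containing $z$ satisfies $\int\nu\le C|S_0|$.

Let $z\in S_0$ with $H(z)\le\lambda$, and let $S_0\supset S_1\supset\cdots$ be the successive boxes containing $z$. If $S_j$ is of type (a), then $S_j[-m_0]$ is not flat, and~\eqref{eq:hyp} gives $P(S_{j+1})\le P(S_j)$. If it is of type (b), then $P(S_{j+1})\le P(S_j)+\lambda$. If it is of type (c), then so are all $S_i$ with $i\ge j$, with the same $W$, and $|P(S_i)-f_W|\le CM((f-f_W)\chi_W)(z)$. Consequently,
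\[
T_{S_0}(z)\le\lambda\nu(z)+C\sum_{W\in\cW}\chi_W(z)M((f-f_W)\chi_W)(z).
\]
Since $\sum_W|W|\omega(W)\le C\lambda|S_0|$, the weak type estimate for $M$ and Chebyshev's inequality give~\eqref{eq:goodlambda} when $C_1$ is large.
\end{proof}

\section{John--Nirenberg inequalities without time lag}

For $t<t'$, let
\[
\Lambda(z,z')=\biggl(\frac{|x'-x|^p}{t'-t}\biggr)^{1/(p-1)},
\]
and let $\Lambda(z,z)=0$. This is a convex function of $z'-z$ that is homogeneous of degree one, so it satisfies the triangle inequality. It is bounded on $R^-\times R^+$ by a constant that does not depend on $R$. We first prove a pointwise inequality that treats all scales at once.

\begin{theorem}\label{thm:pointwise}
For every $\alpha>0$ there is $\kappa\ge1$ with the following property. Let $R$ be a rectangle, or let $R=\kappa R=\R^{n+1}$. Then there is a measurable $G\colon R\to[0,\infty]$ such that
\begin{equation}\label{eq:pointwise}
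f(z')-f(z)\le G(z)+G(z')\quad\text{for all }z,z'\in R\text{ with }t<t'\text{ and }\Lambda(z,z')\le\alpha,
\end{equation}
and $\norm{G}_{X(R)}\le C\norm{M^\sharp_{\kappa R}f}_X$ for every $X$. In particular,
\[
|\{G>\lambda\}|\le C\lambda^{-q}\norm{f}^q_{PJN_q^+(\kappa R)}.
\]
\end{theorem}

For large $\alpha$, the constant $c=\inf_{R^-}(f+G)$ satisfies $(f-c)_\pm\le G$ on $R^\pm$. This recovers the weak type inequalities of~\cite{MY}, with the norm taken over $\kappa R$.

\begin{proof}
Let $R$ have edge $L$. Choose $k_0$ with $L\le2^{-k_0}<2L$, and let $U$ be the union of the boxes of generation $k_0$ that meet $R$. Let $H=C_0M(M^\sharp_{\kappa R}f)$ with large $C_0$ and $\kappa$, and set
\[
P(S)=f_{S[-10]},\qquad\widetilde P(S)=f_{S[10]}.
\]
If $S'$ is a child of $S$, then $S[-10]$, $S[-8]$ and $S'[-10]$ follow each other in time, with gaps at least the height of $S$. Lemma~\ref{lem:chain} gives~\eqref{eq:hyp} with $m=10$, $m_0=8$ and $\delta=\frac12$. By Lemma~\ref{lem:ascent} and time reversal, the functions
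\[
u(z)=\sup_{z\in S\in\cG(U)}(f(z)-P(S))_+,\qquad
\widetilde u(z)=\sup_{z\in S\in\cG(U)}(\widetilde P(S)-f(z))_+
\]
are controlled by $H$. For any $S,S'\in\cG(U)$, $z\in S$ and $z'\in S'$, we have
\begin{equation}\label{eq:threeterms}
f(z')-f(z)\le u(z')+\widetilde u(z)+P(S')-\widetilde P(S).
\end{equation}

Let $z$ and $z'$ be as in~\eqref{eq:pointwise}, and let $k$ be the least integer with $30\tau_k\le t'-t$. Then $k>k_0$. Take $S\ni z$ and $S'\ni z'$ of generation $k$. The box $S'[-10]$ is later than $S[10]$ by at least $8\tau_k$, and both lie in $R(z,C2^{-k})$. Lemma~\ref{lem:chain} yields
\begin{equation}\label{eq:middle}
P(S')-\widetilde P(S)\le H(z).
\end{equation}
Thus $G=u+\widetilde u+H$ has the required properties, and the last claim follows from~\eqref{eq:vitali}. For $R=\R^{n+1}$, take $U=\R^{n+1}$ and let $k_0\to-\infty$. The functions $u$ and $\widetilde u$ increase, and their bounds persist.
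\end{proof}

\begin{definition}
A function $g\colon R\to\R$ is a \emph{Harnack function} with constant $K$ if $g(z')-g(z)\le K\Lambda(z,z')$ for all $z,z'\in R$ with $t<t'$.
\end{definition}

For smooth $g$ this means that $\partial_tg+(p-1)^{p-1}p^{-p}K^{1-p}|\nabla g|^p\le0$. Every Harnack function is locally bounded and measurable. Indeed, its semicontinuous envelopes satisfy $g^*(x,t')\le g_*(x,t)$ for $t<t'$, so they agree outside a countable subset of each vertical line.

\begin{theorem}\label{thm:exp}
Let $R$ be a rectangle and $\norm{f}_{\PBMO^+(\kappa R)}\le K$, with $\kappa$ as in Theorem~\ref{thm:pointwise} for $\alpha=1$. Then there is a Harnack function $g$ on $R$ with constant $CK$ such that
\[
|\{z\in R:|f(z)-g(z)|>\lambda\}|\le Ce^{-\lambda/(CK)}|R|
\]
for every $\lambda>0$. Conversely, if every rectangle $R$ carries a Harnack function $g$ with constant $K$ and $\dashint_R|f-g|\le K$, then $\norm{f}_{\PBMO^+}\le CK$.
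\end{theorem}

\begin{proof}
We keep the notation of the previous proof, where now $H\le CK$. Let $z,z'\in R$ with $t<t'$. Divide the segment between them into $N=\lfloor\Lambda(z,z')\rfloor+1$ equal parts by points $z_0,\dots,z_N$, so that $\Lambda(z_{i-1},z_i)\le1$. By~\eqref{eq:middle} there are boxes $S_i\ni z_i$, all of one generation, with $P(S_i)-\widetilde P(S_{i-1})\le CK$. Also $\widetilde P(S_i)-P(S_i)\le CK$ by Lemma~\ref{lem:chain}. Summing and using~\eqref{eq:threeterms}, we get
\[
f(z')-f(z)\le u(z')+\widetilde u(z)+C_2K(1+\Lambda(z,z')).
\]
Define
\[
g(z')=\inf\bigl\{f(z)+\widetilde u(z)+C_2K\Lambda(z,z'):z\in R,\ t<t'\text{ or }z=z'\bigr\}.
\]
The triangle inequality gives $g(z')\le g(z)+C_2K\Lambda(z,z')$ for $t<t'$, and
\begin{equation}\label{eq:squeeze}
f-u-C_2K\le g\le f+\widetilde u.
\end{equation}
So $g$ is finite almost everywhere, and hence everywhere. The exponential estimate follows from those for $u$ and $\widetilde u$. For the converse, note that $\sup_{R^+}g\le\inf_{R^-}g+CK$, and take $c=\inf_{R^-}g$ in the definition of $\osc(f;R)$.
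\end{proof}

\begin{remark}\label{rem:global}
The function $g$ has to depend on $R$. Let $f(x,t)=\log_+(1/|t|)$ for $t<0$ and $f=0$ otherwise. This is the limit of the functions $\min\{\log_+(1/|t|),j\chi_{\{t<0\}}\}$, so it belongs to $\PBMO^+$. If a locally integrable $g$ is nonincreasing in $t$, then the mean of $f-g$ over $(-1,1)^n\times(-\varepsilon,0)$ tends to infinity as $\varepsilon\to0$, while its mean over $(-1,1)^n\times(0,\varepsilon)$ stays bounded from above. Hence $f-g$ does not have bounded mean oscillation over rectangles.
\end{remark}

A weight $w$ belongs to the parabolic Muckenhoupt class $A_q^+$, $1<q<\infty$, if
\[
\sup_R\dashint_{R^-}w\,\biggl(\dashint_{R^+}w^{1-q'}\biggr)^{q-1}<\infty.
\]
Kinnunen and Saari~\cite{KS} proved that this class does not depend on the positive time lag, and that for $w\in A_q^+$ the operator $M^+v(z)=\sup_L\dashint_{R(z,L)^+}|v|$ is bounded on $L^q(w)$. The time lag can be removed from this definition as well, with no loss in the exponent.

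\begin{corollary}\label{cor:weights}
A weight $w$ belongs to $A_q^+$ if and only if there is $K$ such that every rectangle $R$ carries a Harnack function $g$ with constant $K$ and
\[
\dashint_Rwe^g\,\biggl(\dashint_R(we^g)^{1-q'}\biggr)^{q-1}\le K.
\]
\end{corollary}

\begin{proof}
Sufficiency follows from $\sup_{R^+}g\le\inf_{R^-}g+CK$. Let $w\in A_q^+$ and $f=-\log w$. The choice $c=-\log w_{R^-}$ and the inequality $a_+\le e^a$ show that $f\in\PBMO^+$. Take $g$ as in~\eqref{eq:squeeze}. If $z\in S$ and $S$ has generation $k$, then $S[10]\subset R(z,\ell)^+$ for $\ell^p=12\tau_k$ and time lag $\frac12$. By Jensen's inequality,
\[
e^{\widetilde u}\le1+Cw\,\bigl(M^+(w^{-1/q}\chi_{\kappa R})\bigr)^q\quad\text{on }R.
\]
Therefore $\int_Rwe^g\le\int_Re^{\widetilde u}\le C|R|$, where $C$ may depend on $w$. The same argument for the $A_{q'}^+$ weight $w(x,-t)^{1-q'}$ gives $\int_R(we^g)^{1-q'}\le C\int_Re^{(q'-1)u}\le C|R|$.
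\end{proof}

\section{Carleson measures and the square function}

This section contains the main result. No growth condition is imposed on $f$.

\begin{theorem}\label{thm:main}
For every $f\in L^1_{\mathrm{loc}}(\R^{n+1})$,
\[
\norm{f}_{\PBMO^+}^2\approx\sup_{R=R(z,L)}\dashint_R(\cS_Lf)^2
\qquad\text{and}\qquad
\norm{M^\sharp f}_X\approx\norm{\cS f}_X.
\]
If $f\in L^s(\R^{n+1})$ with $1<s<\infty$, then $\norm{f}_{L^s}\approx\norm{\cS f}_{L^s}$.
\end{theorem}

The theorem follows from two local estimates.

\begin{proposition}\label{prop:upper}
There is $\kappa=\kappa(n,p,\phi)\ge1$ such that
\[
\norm{\cS_Lf}_{X(R)}\le C\norm{M^\sharp_{\kappa R}f}_X
\]
for every rectangle $R$ with edge $L$, and also for $R=\R^{n+1}$ and $L=\infty$.
\end{proposition}

\begin{proposition}\label{prop:lower}
For every $s>1$ and every rectangle $R$ with edge $L$,
\[
\osc(f;R)\le C\biggl(\dashint_{2R}(\cS_Lf)^s\biggr)^{1/s}.
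\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first equivalence follows from the propositions with $X=L^2$ and $s=2$. Proposition~\ref{prop:lower} also gives $M^\sharp f\le CM_r(\cS f)$ for every $r>1$. With $r<s$ and Proposition~\ref{prop:upper}, this proves the second equivalence.

Let $f\in L^s$. Then $M^\sharp f\le CMf$, so the function $G$ of Theorem~\ref{thm:pointwise} on the whole space is in $L^s$. Fix one of the points in~\eqref{eq:pointwise} and average over the other, on admissible sets whose measure tends to infinity. This gives $|f|\le G$, and hence $\norm{f}_{L^s}\approx\norm{M^\sharp f}_{L^s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $k_0$ and $U$ be as in the proof of Theorem~\ref{thm:pointwise}. For the whole space we again let $k_0\to-\infty$ at the end. Fix $1<r<s$, and let $H=C_0M_r(M^\sharp_{\kappa R}f)$ with large $C_0$ and $\kappa$. Choose $\kappa_0\ge1$ such that $\phi\ge\phi(0)/2$ on $R(0,10/\kappa_0)$. For $S\in\cG(U)$ of generation $k$, set
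\[
e(S)=\sup\{E(z,y):z\in S,\ \kappa_0\le2^ky\le2\kappa_0\}.
\]
We claim that, for some $\delta=\delta(n,\phi)>0$,
\begin{equation}\label{eq:mask}
e(S)\le\Bigl(\inf_SH-\delta\,\omega(S)\Bigr)_+.
\end{equation}

Fix $z$ and $y$ as in the supremum, and $v\in\R^n$ with $|v|\le y^{1-p}$. Let $V=\partial_t+v\cdot\nabla$ and $\rho=y^p\phi_y(z-\cdot)$, so that $y^pVF(z,y)=-\int fV\rho$. Let $A=S[-2]$, $A'=A+4\tau_k(v,1)$ and
\[
\rho_0(w)=\frac1{|S|}\int_0^{4\tau_k}\chi_A(w-a(v,1))\,da.
\]
Then $V\rho_0=(\chi_A-\chi_{A'})/|S|$ and $0\le\rho_0\le2^{kn}$. Since $4\tau_k|v|\le8\cdot2^{-k}$, the function $\rho_0$ vanishes outside $R(z,10\cdot2^{-k})$. Thus $\rho_1=\rho-2\delta\rho_0\ge0$ for $\delta=(2\kappa_0)^{-n}\phi(0)/4$. Moreover $|V\rho_1|\le C/|S|$.

Take $G$ from Theorem~\ref{thm:pointwise} for the rectangle $R(z,y)$ and $\alpha=2$. Any two points of this rectangle on a line with direction $(v,1)$ satisfy $\Lambda\le2$. Parametrize such a line by time, and let $g(t)=\inf_{a\le t}(f+G)(a)$. Then $g$ is nonincreasing and $|f-g|\le G$. On the line, $\rho_1$ is nonnegative, Lipschitz and compactly supported. If $f$ and $G$ are integrable on the line, it follows that $-\int g\rho_1'\le0$, and so $-\int f\rho_1'\le\int G|\rho_1'|$. Integration over the lines gives
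\[
y^pVF(z,y)=-\int fV\rho_1+2\delta(f_{A'}-f_A)\le C\dashint_{R(z,y)}G+2\delta(f_{A'}-f_A).
\]
By Lemma~\ref{lem:chain}(i), the last term is at most $4\delta O(A,S)+2\delta O(S,A')-\delta\omega(S)$. Lemma~\ref{lem:chain}(ii) and the $L^r$ bound for $G$ now give $y^pVF(z,y)\le\inf_SH-\delta\omega(S)$. Taking the supremum over $v$ proves~\eqref{eq:mask}.

We apply Lemma~\ref{lem:sparse} to
\[
a(S,S')=\biggl(\sum_{S'\subsetneq S_1\subset S}e(S_1)^2\biggr)^{1/2}.
\]
Since $\cS_Lf\le T$, it suffices to check~\eqref{eq:goodlambda} for a box $S_0$. Let $\cW$ consist of the maximal boxes $W\subset S_0$ with $\omega(W)\le\lambda/\delta$. Let $z\in S\subset S_0$ with $H(z)\le\lambda$. By~\eqref{eq:mask}, we have $e(S)\le\lambda$, and $e(S)=0$ unless $S$ lies in some $W\in\cW$. If $(2\kappa_0+1)S\subset W$, then $e(S)$ is unchanged when $f$ is replaced by $(f-f_W)\chi_W$. The remaining boxes $S\subset W$ that lie $j$ generations below $W$ have total measure at most $C2^{-j}|W|$. So the number $\nu(z)$ of such boxes containing $z$ satisfies $\int\nu\le C|S_0|$. With $\Psi=(\nabla\phi,\partial_t\phi)$ in~\eqref{eq:LP}, we obtain
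\[
T_{S_0}(z)\le\lambda\nu(z)^{1/2}+C\sum_{W\in\cW}\chi_W(z)\,\mathfrak g_\Psi((f-f_W)\chi_W)(z).
\]
Since $\sum_W|W|\omega(W)\le C\lambda|S_0|$, the weak type estimate for $\mathfrak g_\Psi$ gives~\eqref{eq:goodlambda}.
\end{proof}

We turn to Proposition~\ref{prop:lower}. Call a pair of sets $(A,A')$ \emph{$y$-slow} if $t<t'$ and $|x'-x|\le y^{1-p}(t'-t)$ for all $z\in A$ and $z'\in A'$. The next lemma transports mass between such sets.

\begin{lemma}\label{lem:transport}
Let $y>0$ and $0<\beta<1$, and evaluate $F$, $E$ and $D$ at height $y$. Let $R$ be a rectangle with edge at most $y/\beta$. Let $\eta$ and $\eta'$ be probability densities, bounded by $1/(\beta|R|)$, that vanish outside subsets $A$ and $A'$ of $R$, respectively.

\textup{(i)} If $(A,A')$ is $y$-slow, then $\int F\eta'-\int F\eta\le C_\beta\dashint_RE$.

\textup{(ii)} Let $B=Q\times I$ satisfy $|B|\ge\beta|R|$ and $B[\pm1]\subset R$. If $(A,B[-1])$ and $(B[1],A')$ are $y$-slow, then
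\[
\int F\eta'-\int F\eta+\frac{|I|}{2y^p}\dashint_BD\le C_\beta\dashint_RE.
\]
\end{lemma}

\begin{proof}
In (i), for $z\in A$ and $z'\in A'$, we have
\[
F(z')-F(z)\le\frac{t'-t}{y^p}\int_0^1E((1-a)z+az')\,da.
\]
Integrate against $\eta(z)\eta'(z')$. For each $a$, the distribution of $(1-a)z+az'$ is carried by $R$ and has density at most $2^{n+1}/(\beta|R|)$. This proves (i).

For (ii), write
\[
\dashint_{B[1]}F-\dashint_{B[-1]}F=\dashint_B\int_{-|I|}^{|I|}\partial_tF(x,t+a)\,da\,dz=\frac1{|Q|}\int_{Q\times\R}\zeta(t)\,\partial_tF,
\]
where $\chi_I\le\zeta\le\chi_{3I}$. By~\eqref{eq:dissipation}, this is at most $C_\beta\dashint_RE-\frac12|I|y^{-p}\dashint_BD$. It remains to apply (i) to the two slow pairs.
\end{proof}

Fix $\theta\in[\frac18,\frac14]$. No constant below depends on $\theta$. Let $y_j=\theta2^{-j}$, let $F_j$, $E_j$ and $D_j$ be the values of $F$, $E$ and $D$ at height $y_j$, and set
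\[
\sigma_k=\biggl(\sum_{j\ge k}E_j^2\biggr)^{1/2},\qquad\Phi=\phi*\phi.
\]
If $S$ has generation $j$, then $\phi_{y_j}(z_S-\cdot)$ and $\Phi_{y_j}(z_S-\cdot)$ are probability densities on $S$ that are bounded by $C/|S|$. The following lemma says that the full gradient $D$ is needed only at the top scale.

\begin{lemma}\label{lem:twosided}
There is $\kappa_*=\kappa_*(n,p)$ such that, for $1<r<2$ and every box $B$ of generation $k$,
\[
\omega(B)\le C\dashint_{\kappa_*B}D_k+C\biggl(\dashint_{\kappa_*B}\sigma_k^r\biggr)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $\overline D_j$ be the function that equals the mean of $D_j$ on each box of generation $j$. Let $N$ be a positive integer, to be chosen. Until it is fixed, constants that depend on $N$ are written $C_N$.

\emph{Step 1: a column estimate.} Let $S=Q\times I$ have generation $j$, let $j\le i\le j+N$, and let $Q'\subset Q$ be a dyadic cube of side $2^{-i}$. We claim that, for some $\kappa_1=\kappa_1(n,p)$,
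\begin{equation}\label{eq:column}
\sum_{I'}\dashint_{Q'\times I'}D_i\le b_i(S):=C\dashint_{\kappa_1S}D_j+C_N\dashint_{\kappa_1S}E_i,
\end{equation}
where $I'$ runs over the dyadic subintervals of $I$ of length $\tau_i$. Note that the left-hand side is a sum over $I'$ and not an average.

Let $z^\pm$ be the centers of $S[\pm(n+2)]$. Since $y_i^{1-p}\tau_j\ge2^{-j}$, the pairs $(S[-n-2],S[-1])$ and $(S[1],S[n+2])$ are $y_i$-slow. Apply Lemma~\ref{lem:transport}(ii) at height $y_i$ to the product $Q'\times I$ and the densities $\Phi_{y_j}(z^\mp-\cdot)$. As $y_i^p\le\tau_i$, this gives
\[
\frac12\sum_{I'}\dashint_{Q'\times I'}D_i\le(F_i*\Phi_{y_j})(z^-)-(F_i*\Phi_{y_j})(z^+)+C_N\dashint_{\kappa_1S}E_i.
\]
Now $F_i*\Phi_{y_j}=F_j*(\phi_{y_j}*\phi_{y_i})$. The kernel $\phi_{y_j}*\phi_{y_i}$ vanishes outside $R(0,2^{-j})$ and is bounded by $C/|S|$, uniformly in $i$. Integrating the time derivative from $z^-$ to $z^+$, we see that the difference on the right is at most $C\dashint_{\kappa_1S}D_j$. This proves~\eqref{eq:column}.

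Let $i=j+N$ and let $a\ge0$ be a function. In each column $Q'\times I$, choose a box $Q'\times I'$ on which the integral of $a$ is largest. The union $Y$ of these boxes has measure at most $2^{-N}|S|$. By~\eqref{eq:column} and H\"older's inequality,
\begin{equation}\label{eq:gain}
\int_S\overline D_i\,a\le b_i(S)\int_Ya\le C2^{-N/3}\,b_i(S)\int_SM_{3/2}a.
\end{equation}

\emph{Step 2: absorption.} Let $\kappa_2=2\kappa_1+4$ and $\kappa_*=\kappa_1+\kappa_2+4$. For $j\ge k$, let $U_j$ be the union of the boxes of generation $j$ that meet $\{z:d(z,B)\le\kappa_22^{-j}\}$. Then $U_j\subset U_k\subset\kappa_*B$. The numbers
\[
\Sigma_J=\biggl\lVert\biggl(\sum_{j=k}^J\overline D_j^2\chi_{U_j}\biggr)^{1/2}\biggr\rVert_{L^r}
\]
are finite. Write
\[
\Gamma=\dashint_{\kappa_*B}D_k+\biggl(\dashint_{\kappa_*B}\sigma_k^r\biggr)^{1/r}.
\]
For $k\le i<k+N$, estimate~\eqref{eq:column} with $j=k$ shows that $\overline D_i\le C_N\Gamma$ on $U_i$.

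Now let $i=j+N$ with $j\ge k$. If a box $S$ of generation $j$ meets $U_i$, then the points of $\kappa_1S$ are within distance $(\kappa_2+2)2^{-j-1}+(\kappa_1+1)2^{-j}=\kappa_22^{-j}$ of $B$. Thus $\kappa_1S\subset U_j$, and~\eqref{eq:gain} gives
\[
\int_{U_i}\overline D_i\,a_i\le\int\Bigl(C2^{-N/3}M(\overline D_j\chi_{U_j})+C_NM(E_i\chi_{U_k})\Bigr)M_{3/2}a_i
\]
for any $a_i\ge0$. Sum over $k+N\le i\le J$, and take the supremum over $(a_i)$ in the unit ball of $L^{r'}(\ell^2)$. The operator $M$ is bounded on $L^r(\ell^2)$, and $M_{3/2}$ is bounded on $L^{r'}(\ell^2)$ because $r'>2>\frac32$. We obtain
\[
\Sigma_J\le C2^{-N/3}\Sigma_J+C_N|B|^{1/r}\Gamma.
\]
Fix $N$ so that $C2^{-N/3}\le\frac12$, and let $J\to\infty$. Then $\Sigma_\infty\le C|B|^{1/r}\Gamma$.

\emph{Step 3: reconstruction of $f$.} The function $\psi=\phi_{1/2}-\phi$ has integral zero, so it is the space-time divergence of some $\Psi\in C_c^\infty(R(0,1);\R^{n+1})$. Its first moments vanish by symmetry, and hence $\int\Psi=0$. Since $\Phi_{y_{j+1}}-\Phi_{y_j}=\psi_{y_j}*(\phi_{y_j}+\phi_{y_{j+1}})$, we have
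\[
f-f*\Phi_{y_k}=\sum_{j\ge k}\psi_{y_j}*(F_j+F_{j+1})\quad\text{in }L^1_{\mathrm{loc}}.
\]
Let $|a|\le\chi_B$ and $\check\Psi(z)=\Psi(-z)$. The function $a*\check\Psi_{y_j}$ vanishes outside $U_{j+1}\subset U_j$. Integration by parts, H\"older's inequality and~\eqref{eq:LP} give
\[
\biggl|\int a\,(f-f*\Phi_{y_k})\biggr|\le C\sum_{j\ge k}\int(D_j+D_{j+1})\,|a*\check\Psi_{y_j}|
\le C\Sigma_\infty\norm{\mathfrak g_{\check\Psi}a}_{L^{r'}}\le C|B|\Gamma.
\]
In the second inequality, the supremum in~\eqref{eq:LP} allowed us to replace $D_j$ and $D_{j+1}$ by their means over boxes. Finally, any two values of $f*\Phi_{y_k}=F_k*\phi_{y_k}$ on $B$ differ by at most $C\dashint_{\kappa_*B}D_k$. Hence $\omega(B)\le C\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $s\le2$. Fix $1<r<s$ and a large integer $l$, depending on $n$ and $p$. For a box $S$ of generation $k$, set
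\[
P(S)=(f*\Phi_{y_k})(z_{S[-8l]}),\qquad\widetilde P(S)=(f*\Phi_{y_k})(z_{S[8l]}).
\]
Let $S'$ be a child of $S$, let $B=S[-7l]$, and let $w$ be the center of $S[-6l]$. The box $S'[-8l]$ lies above the bottom of $S[-4l]$. For large $l$, the pairs
\[
(S[-8l],(\kappa_*B)[-1]),\qquad((\kappa_*B)[1],S[-6l]),\qquad(S[-6l],S'[-8l])
\]
are therefore $y_k$-slow, and thus also $y_{k+1}$-slow. Consider the intermediate value
\[
\pi=(F_k*\phi_{y_{k+1}})(w)=(F_{k+1}*\phi_{y_k})(w).
\]
Lemma~\ref{lem:transport}(ii) at height $y_k$ and Lemma~\ref{lem:transport}(i) at height $y_{k+1}$ give, for some $\kappa'=\kappa'(n,p)$,
\[
\pi-P(S)+\dashint_{\kappa_*B}D_k\le C\dashint_{\kappa'S}E_k,\qquad P(S')-\pi\le C\dashint_{\kappa'S}E_{k+1}.
\]
Adding these and using Lemma~\ref{lem:twosided}, we find $\delta>0$ such that
\begin{equation}\label{eq:hypLP}
P(S')-P(S)\le C\biggl(\dashint_{\kappa'S}\sigma_k^r\biggr)^{1/r}-\delta\,\omega(S[-7l]).
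\end{equation}

Choose $k_0$ with $2^{-k_0}\le\varepsilon L<2^{1-k_0}$, and let $U$ be the union of the boxes of generation $k_0$ that meet $R$. Here $\varepsilon=\varepsilon(n,p,\gamma)<1$ is so small that two conditions hold. First, $\kappa'S\subset2R$ for all $S\in\cG(U)$. Second, if boxes $S_1$ and $S_2$ of generation $k_0$ meet $R^-$ and $R^+$, respectively, then $(S_1[8l],S_2[-8l])$ is $y_{k_0}$-slow. The latter is possible because the time gap is at least $\gamma L^p$ for small $\varepsilon$, and $y_{k_0}^{1-p}\gamma L^p\ge\varepsilon^{1-p}\gamma L$. For such boxes, Lemma~\ref{lem:transport}(i) gives
\[
P(S_2)-\widetilde P(S_1)\le C\dashint_{2R}E_{k_0}.
\]

By~\eqref{eq:hypLP}, Lemma~\ref{lem:ascent} applies with $H=CM_r(\sigma_{k_0}\chi_{2R})$. Together with time reversal, it provides $u,\widetilde u\ge0$ with $f\le P(S_2)+u$ on $S_2$, $f\ge\widetilde P(S_1)-\widetilde u$ on $S_1$, and
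\[
\norm{u}_{L^s(U)}+\norm{\widetilde u}_{L^s(U)}\le C\norm{\sigma_{k_0}}_{L^s(2R)}.
\]
Taking $c=\max_{S_2}P(S_2)$, we conclude that $\osc(f;R)^s\le C\dashint_{2R}\sigma_{k_0}^s$. The left-hand side does not depend on $\theta$, and
\[
\int_{1/8}^{1/4}\sigma_{k_0}(z)^2\,\frac{d\theta}\theta=\int_0^{2^{-k_0-2}}E(z,y)^2\,\frac{dy}y\le\cS_Lf(z)^2.
\]
Since $s\le2$, integration in $\theta$ and H\"older's inequality finish the proof.
\end{proof}

\section{Chaining arguments and parabolic John--Nirenberg spaces}

Dilates of disjoint rectangles may overlap, so the dilations in Section~5 have to be removed before we can treat $PJN_q^+$. For $z$ in a rectangle $R$, let $d_R(z)$ be the distance from $z$ to the complement of $R$. With $\kappa$ from Proposition~\ref{prop:upper}, define
\[
\cS_Rf(z)=\biggl(\int_0^{d_R(z)/(8\kappa)}E(z,y)^2\,\frac{dy}y\biggr)^{1/2}
\]
in $R$, and let $\cS_Rf=0$ elsewhere. This function depends only on the values of $f$ in $R$.

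\begin{theorem}\label{thm:domain}
Let $\Omega\subset\R^{n+1}$ be open, $f\in L^1_{\mathrm{loc}}(\Omega)$ and $1<s<q<\infty$. Then
\[
\norm{f}_{\PBMO^+(\Omega)}^2\approx\sup_{R\subset\Omega}\dashint_R(\cS_Rf)^2
\qquad\text{and}\qquad
\norm{f}_{PJN_q^+(\Omega)}^q\approx\sup\sum_i|R_i|\biggl(\dashint_{R_i}(\cS_{R_i}f)^s\biggr)^{q/s},
\]
where the last supremum runs over families of disjoint rectangles in $\Omega$. The constants do not depend on $\Omega$.
\end{theorem}

\begin{proof}
We show that, for every $s>1$ and $R\subset\Omega$,
\begin{equation}\label{eq:nodilation}
\osc(f;R)^s\le C\dashint_R(\cS_Rf)^s\le C\dashint_R(M^\sharp_Rf)^s.
\end{equation}
The case $s=2$ gives the first claim. If $s<q$, then by~\eqref{eq:vitali} the right-hand side is at most $C|R|^{-s/q}\norm{f}^s_{PJN_q^+(R)}$. The second claim follows, because $\sum_i\norm{f}^q_{PJN_q^+(R_i)}\le\norm{f}^q_{PJN_q^+(\Omega)}$. The earlier estimates will be applied only on compact subsets of $R$, where $f$ is integrable.

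Take a Whitney cover of $R$ by rectangles $W_i=R(z_i,d_R(z_i)/(4\kappa))$ such that the $\kappa W_i$ have bounded overlap. On $W_i$ we have $d_R\le2d_R(z_i)$. Applying Proposition~\ref{prop:upper} to each $W_i$ and summing gives the second inequality in~\eqref{eq:nodilation}.

For the first inequality we may assume that $R=R(0,1)$. Then $d_R(z)=\min\{1-|x|_\infty,(1-|t|)^{1/p}\}$ is concave. Fix $1<r<s$ and let $H=M_r(\cS_Rf)$. Suppose that $A,A'\subset R$ satisfy the assumptions of Lemma~\ref{lem:chain}(ii) in a rectangle $R_0$ with edge $\ell$, and that $d_R\ge\beta\ell$ on $A\cup A'$. Apply that lemma with $\beta/(32\kappa)$ in place of $\beta$. The edge $L'$ of the resulting rectangle $R'$ satisfies $L'\le d_R/(8\kappa)$ on $2R'$. Proposition~\ref{prop:lower} therefore gives
\begin{equation}\label{eq:innerchain}
O(A,A')\le C_\beta\inf_{R_0}H.
\end{equation}

Let $\varepsilon=\varepsilon(p,\gamma)$ be small. Cover $R^+$ with bounded overlap by rectangles $W=R(z,\varepsilon2^{-J})$, where $z=(x,t)\in R^+$ and $2^{-J}\le d_R(z)<2^{1-J}$. For such a rectangle, define
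\[
B_j=R(w_j,\varepsilon2^{-j}),\qquad w_j=\bigl((1-2^{-j})x,\ t-\tfrac\gamma22^{-jp}\bigr),\qquad0\le j\le J,
\]
and let $B_{-1}=R(0,\varepsilon)$ and $B_{J+1}=W$. We have $d_R(w_j)\ge\frac\gamma22^{-j}$ and $d(w_j,z)\le2^{-j}$. For $-1\le j\le J$, the rectangle $B_{j+1}$ is later than $B_j$ by a gap comparable to $2^{-jp}$. Thus~\eqref{eq:innerchain}, with $R_0=R(z,2^{2-j})$, gives $O(B_j,B_{j+1})\le C\inf_WH$. With $c=f_{B_{-1}}$, it follows that
\[
\dashint_W(f-c)_+\le O(B_{-1},W)\le C(J+2)\inf_WH.
\]
Summing over $W$ and using H\"older's inequality, we obtain
\[
\int_{R^+}(f-c)_+\le C\int_RH\log\frac2{d_R}\le C\norm{H}_{L^s}\le C\norm{\cS_Rf}_{L^s}.
\]
Time reversal gives the same bound for $\int_{R^-}(f-c)_-$, with the same $c$.
\end{proof}

\section{Duality with a Hardy cone}

For functions on $\R^{n+1}\times(0,\infty)$, the tent space norms of Coifman, Meyer and Stein are
\[
\norm{\rho}_{T^1}=\int_{\R^{n+1}}\biggl(\int_0^\infty\dashint_{R(z,y)}\rho(w,y)^2\,dw\,\frac{dy}y\biggr)^{1/2}dz,\qquad
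\norm{v}_{T^\infty}^2=\sup_{R(z,L)}\dashint_{R(z,L)}\int_0^Lv^2\,\frac{dy}y.
\]
The $T^1$ norm dominates the $L^2$ norm on each compact set, and
\begin{equation}\label{eq:tent}
\iint|\rho v|\,\frac{dz\,dy}y\le C\norm{\rho}_{T^1}\norm{v}_{T^\infty}.
\end{equation}
See~\cite{CMS}, and~\cite{Amenta} for doubling metric spaces. Theorem~\ref{thm:main} says that $\norm{f}_{\PBMO^+}\approx\norm{E}_{T^\infty}$.

\begin{definition}
A function $h\in L^1(\R^{n+1})$ belongs to the Hardy cone $H^1_+$ if there are $\rho\in T^1$ and a measurable $\R^n$-valued $b$ with $|b|\le\rho$ such that
\begin{equation}\label{eq:rep}
\int fh=\iint\bigl(\rho\,y^p\partial_tF+b\cdot y\nabla F\bigr)\frac{dz\,dy}y\quad\text{for all }f\in C_c^\infty(\R^{n+1}).
\end{equation}
The infimum of $\norm{\rho}_{T^1}$ is denoted by $\norm{h}_{H^1_+}$. An \emph{atom} is a function $(\chi_{A^+}-\chi_{A^-})/|R^+|$, where $R$ is a rectangle and the sets $A^\pm\subset R^\pm$ have equal measure.
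\end{definition}

Thus $-h$ is a superposition over scales $y$ of space-time divergences of flows that move forward in time with speed at most $y^{1-p}$. Let $\mathcal K$ be the closed convex hull of the atoms in $L^1$.

\begin{theorem}\label{thm:dual}
For every $h\in L^1(\R^{n+1})$,
\[
\norm{h}_{H^1_+}\approx\sup\biggl\{\int fh:f\in L^\infty,\ \norm{f}_{\PBMO^+}\le1\biggr\}=\inf\{\lambda>0:h/\lambda\in\mathcal K\}.
\]
For every $f\in L^1_{\mathrm{loc}}(\R^{n+1})$,
\[
\norm{f}_{\PBMO^+}\approx\sup\biggl\{\int fh:h\text{ is bounded with compact support},\ \norm{h}_{H^1_+}\le1\biggr\}.
\]
\end{theorem}

\begin{proof}
An atom $a$ associated with $R$ satisfies $\int fa\le\osc(f;R)$. Let $c$ attain the infimum in $\osc(f;R)$. The one-sided derivatives in $c$ show that there are sets $A^\pm$ of equal measure with
\[
R^\pm\cap\{\pm(f-c)>0\}\subset A^\pm\subset R^\pm\cap\{\pm(f-c)\ge0\},
\]
and the corresponding atom gives equality. Hence
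\begin{equation}\label{eq:atoms}
\norm{f}_{\PBMO^+}=\sup_a\int fa.
\end{equation}
Since $0\in\mathcal K$, the Hahn--Banach separation theorem gives the equality in the first statement.

Let $h\in H^1_+$. The integrand in~\eqref{eq:rep} is at most $\rho E$, so~\eqref{eq:tent} and Theorem~\ref{thm:main} give
\begin{equation}\label{eq:fefferman}
\int fh\le C\norm{h}_{H^1_+}\norm{f}_{\PBMO^+}
\end{equation}
for $f\in C_c^\infty$. By~\eqref{eq:atoms}, mollification does not increase the norm, so~\eqref{eq:fefferman} holds for bounded $f$ with compact support. The oscillation of the maximum or minimum of two functions is at most the sum of their oscillations. Given $f\in L^\infty$ and $\varepsilon>0$, let
\[
f_j=\max\{\min\{f,\zeta_j\},-\zeta_j\},\qquad\zeta_j(z)=\varepsilon\,(j-\log_+d(z,0))_+.
\]
The mean oscillation of $\zeta_j$ over rectangles is at most $C\varepsilon$, so $\norm{f_j}_{\PBMO^+}\le\norm{f}_{\PBMO^+}+C\varepsilon$. Dominated convergence extends~\eqref{eq:fefferman} to $f\in L^\infty$. If $h$ is bounded with compact support, truncation by constants extends it to all $f\in\PBMO^+$.

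It remains to prove that $\norm{h}_{H^1_+}\le C$ for $h\in\mathcal K$. In view of~\eqref{eq:atoms}, this completes both statements. First let $a$ be an atom associated with a rectangle $R$ with edge $L$. On the space of pairs $(\xi,\tau)\in L^2(2R\times(0,L),dz\,dy/y;\R^n\times\R)$, consider the continuous sublinear functional
\[
\mathcal N(\xi,\tau)=C|R|^{-1/2}\norm{(\tau+|\xi|)_+}_{L^2}.
\]
Proposition~\ref{prop:lower} says that $\int fa\le\mathcal N(y\nabla F,y^p\partial_tF)$ for $f\in C_c^\infty$. By the Hahn--Banach theorem there is a pair $(b,\rho)$ in this space that satisfies~\eqref{eq:rep} for $h=a$, and
\[
\iint(b\cdot\xi+\rho\tau)\,\frac{dz\,dy}y\le\mathcal N(\xi,\tau)\quad\text{for all }(\xi,\tau).
\]
The choice $\tau=-|\xi|$, with $\xi$ arbitrary, shows that $|b|\le\rho$. The choice $(\xi,\tau)=(0,\rho)$ shows that $\norm{\rho}_{L^2}\le C|R|^{-1/2}$. By H\"older's inequality, $\norm{\rho}_{T^1}\le|3R|^{1/2}\norm{\rho}_{L^2}\le C$.

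The same bound holds for convex combinations of atoms. Let such combinations $h_j$, represented by $(b_j,\rho_j)$, converge to $h$ in $L^1$. By weak compactness and Mazur's lemma, we may pass to further convex combinations and assume that $(b_j,\rho_j)\to(b,\rho)$ in $L^2_{\mathrm{loc}}$ and almost everywhere. Then $|b|\le\rho$, and $\norm{\rho}_{T^1}\le C$ by Fatou's lemma. For $f\in C_c^\infty$, we have $D\le C_f\min\{y,1/y\}$, and $D$ has compact support in each strip $1/N\le y\le N$. By~\eqref{eq:tent}, the complement of this strip contributes at most $C_f/N$ to~\eqref{eq:rep}, uniformly in $j$. So~\eqref{eq:rep} passes to the limit, and $\norm{h}_{H^1_+}\le C$.
\end{proof}

\end{document}
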